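\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}{\trivlist \item[\hskip \labelsep\mbox{\it Proof:}]}{\hfill\mbox{$\square$}\endtrivlist}

\title{Chains of blocks and degree bounds\\ for the sparse Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the degrees in Hilbert's Nullstellensatz and the Noether exponent of an arbitrary mixed sparse system, over any field, in terms of the mixed volumes of those square subsystems whose indecomposable blocks form a chain. These bounds can have order $d^2$ when the mixed volume of the whole system is $d^n$. In every positive characteristic they give the correct order of growth for all prescribed partial degrees and, in the case of the Noether exponent, for all downward closed supports. We also show that the correct order of the Noether exponent depends on the characteristic.
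\end{abstract}

\section{Introduction}

If $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have no common zero over an algebraic closure of the field $k$, then, by Hilbert's Nullstellensatz, they satisfy a B\'ezout identity $1=\sum_j g_jf_j$. To make this theorem effective is to say how large the polynomials $g_j$ need to be.

In terms of the degrees of the $f_j$ alone, the answer is essentially the B\'ezout number (see \cite{Brownawell87}, \cite{Kollar88}, \cite{Jelonek05} and, for the removal of Koll\'ar's restriction on the degrees, \cite{LMSZ26}). Bounds depending on the volume of a polytope that contains all the supports were given in \cite{Sombra99} and \cite{KPS01}, and bounds depending on the degree of an ample line bundle in \cite{EinLaz99} and \cite{LMSZ26}. Much smaller identities exist if there are no zeros at toric infinity (see \cite{Tuitman11}, \cite{Wulcan11}, \cite{DJ24}). The work closest to ours is that of Herrero, Jeronimo and Sabia \cite{HJS}, who treat arbitrary systems and keep the different supports apart. For $s\le n+1$ and in characteristic zero, their main theorem \cite[Theorem 8]{HJS} gives $\deg(g_jf_j)\le dM$, together with a refinement recalled in Remark \ref{rem:compare}. Here $d$ is the largest degree and $M$ is a mixed volume of the supports, each enlarged by the standard simplex.

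A parallel question concerns the Noether exponent of $I=(f_1,\dots,f_s)$, the least $\mu$ with $(\sqrt I)^\mu\subset I$. The known estimates have the same shape (see \cite{Kollar88}, \cite{Sombra99}, \cite{Jelonek05}, \cite[Theorem 12]{HJS} and \cite{LMSZ26}). For a square system, none of them is smaller than the generic number of roots. This number can be far from the truth: the ideal $(x_1^d,\dots,x_n^d)$ has colength $d^n$ and Noether exponent $n(d-1)+1$.

In this paper we replace the mixed volume of the system by a smaller invariant. A square subsystem splits into indecomposable blocks, and we call it a \emph{chain} if these can be ordered so that each block uses a variable of the preceding one. Let $\Lambda_i$ be the largest mixed volume of a chain whose last block contains $x_i$. Our main results (Theorems \ref{thm:Nulls} and \ref{thm:Noether}) hold for any field, any number of polynomials and any coefficients. They give
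$$\deg_{x_i}(g_jf_j)\le 2\min\{s,n+1\}\,N_i \qquad\hbox{and}\qquad \mu\le \min\{s,n\}\,\max_i N_i,$$
where one may take $N_i=2^{n-1}\Lambda_i$. The factor $2^{n-1}$ comes from a rounding, which is not needed for polynomials of degree at most $d$ in prescribed sets of variables (Corollary \ref{coro:uniform}). One may also take $N_i=M$, so even in the worst case the factor $d$ of \cite{HJS} is replaced by $2n(n+1)$. The gain is much larger in Examples \ref{ex:star} and \ref{ex:graph}, where the earlier bounds are at least $d^n$. Ours is quadratic in $d$ in the first example, and polynomial in $n$ for fixed $d$ in the second.

We then show that chains are the right invariant. In every positive characteristic, up to factors depending only on $n$ and the characteristic, $\max_i\Lambda_i$ is the worst Noether exponent for \emph{every} family of downward closed supports. Under a mild further condition, $\Lambda_i$ likewise determines the worst degree in each variable $x_i$ (Theorem \ref{thm:optimal}). In characteristic zero, we prove matching lower bounds for several classes of supports (Corollary \ref{coro:paths}), and we show that the Noether exponent can be of strictly smaller order (Proposition \ref{prop:charzero}). We do not determine the correct order for all supports in characteristic zero, and we do not know whether the factor $2^{n-1}$ can always be omitted.

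Deducing a Nullstellensatz from estimates on Rees valuations and the Brian\c con--Skoda theorem is the strategy of \cite{EinLaz99} and \cite{Hickel01}, with roots in \cite{Brownawell87}. The blocks are those of Dulmage and Mendelsohn \cite{DM58}, and our upper bound can be seen as a nonlinear counterpart of the index theorem for block triangular matrices (see \cite{HRS89}). The new ingredients are an induction that specializes one block at a time and chooses a new valuation after each step, and a construction of extremal systems from additive polynomials.

\section{Preliminaries}

Throughout, $k$ is a field of any characteristic, $\K$ and $\LL$ are algebraically closed fields, and $V(f_1,\dots,f_s)$ is the set of common zeros in $\overline k^n$. We write $e_1,\dots,e_n$ for the canonical basis of $\R^n$ and $\Delta_n=\{0,e_1,\dots,e_n\}$. For $S\subset\{1,\dots,n\}$, we write $x_S=(x_i)_{i\in S}$, and $\pi_S:\R^n\to\R^S$ is the projection.

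Fix finite sets $\cA_1,\dots,\cA_s\subset(\Z_{\ge0})^n$ that contain the origin. A \emph{system supported in} $\cA_1,\dots,\cA_s$ consists of polynomials $f_j=\sum_{\alpha\in\cA_j}c_{j\alpha}x^\alpha$ with arbitrary, possibly zero, coefficients. To apply our results to given polynomials, one just adds the origin to their supports. Let
$$a_{ji}=\max\{\alpha_i\mid \alpha\in\cA_j\},\qquad a_i=\max_j a_{ji}.$$
We say that the equation $j$ \emph{involves} the variable $i$ if $a_{ji}>0$.

The mixed volume $MV_n$ of the convex hulls of $n$ sets is normalized by $MV_n(\Delta_n,\dots,\Delta_n)=1$. It is monotone and multilinear. If $|S|$ of the sets lie in $\R^S$, it is the product of their mixed volume and the mixed volume of the projections of the other sets along $\R^S$ (see \cite[Theorem 5.3.1]{Schneider}). By Bernstein's theorem, it bounds the number of isolated zeros in $(\K^*)^n$, counted with multiplicities (see \cite{Bernstein75} and, for arbitrary characteristic, \cite[Chapter VII]{Mondal}).

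A \emph{subsystem} is a pair $B=(J,S)$ with $J\subset\{1,\dots,s\}$, $S\subset\{1,\dots,n\}$ and $|J|=|S|\ge1$. Its mixed volume is
$$MV(B)=MV_{|S|}\big(\pi_S(\cA_j): j\in J\big),$$
so the variables outside $S$ are treated as constants. A subsystem is a \emph{block} if $MV(B)>0$ and, for every nonempty $J'\subsetneq J$, the equations in $J'$ together involve more than $|J'|$ variables of $S$. A \emph{chain} is a sequence $C=(B_1,\dots,B_r)$ of blocks $B_\nu=(J_\nu,S_\nu)$, with the $J_\nu$ pairwise disjoint and the $S_\nu$ pairwise disjoint, such that for every $\nu<r$:
\begin{itemize}
\item no equation in $J_\nu$ involves a variable in $S_{\nu+1}\cup\dots\cup S_r$;
\item some equation in $J_{\nu+1}$ involves a variable in $S_\nu$.
\end{itemize}
The chain \emph{ends at} $i$ if $i\in S_r$. We set $MV(C)=\prod_\nu MV(B_\nu)$, which is the mixed volume of the subsystem $(\bigcup J_\nu,\bigcup S_\nu)$, and
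$$\Lambda_i=\max\{MV(C)\mid C \hbox{ is a chain ending at } i\},\qquad \Lambda=\max_i\Lambda_i,$$
with $\max\emptyset=0$. Blocks of size one show that $\Lambda_i\ge a_i$.

For an integer $q\ge2$, let $\lceil m\rceil_q$ be the smallest of $1,q,q^2,\dots$ that is at least $m$, and put
$$W_q(C)=\lceil MV(B_1)\rceil_q\cdots\lceil MV(B_{r-1})\rceil_q\cdot MV(B_r).$$
We call $(N_1,\dots,N_n)\in(\Z_{\ge0})^n$ \emph{admissible} if one of the following conditions holds:
\begin{enumerate}[(A)]
\item there is $q\ge2$ such that $N_i\ge W_q(C)$ for every $i$ and every chain $C$ ending at $i$;
\item $N_i\ge MV(J,S)$ for every subsystem $(J,S)$ and every $i\in S$.
\end{enumerate}
In both cases $N_i\ge a_i$. Since $W_2(C)\le 2^{r-1}MV(C)$, the vector $(2^{n-1}\Lambda_i)_i$ is admissible.

We attach a directed graph to each chain. Enclosing the supports in boxes gives $MV(J,S)\le\sum_\sigma\prod_{i\in S}a_{\sigma(i)i}$, where $\sigma$ runs over the bijections $S\to J$. Hence, for a chain $C$ with set of variables $S=\bigcup S_\nu$, we can fix a map $\sigma$ that sends each $S_\nu$ bijectively onto $J_\nu$ and satisfies
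\begin{equation}\label{eq:matching}
\prod_{i\in S}a_{\sigma(i)i}\ \ge\ MV(C)/n!.
\end{equation}
The \emph{graph of $C$} has vertex set $S$ and an arrow $l\to i$ whenever $l\ne i$ and $\sigma(i)$ involves $l$. It has an arrow from $S_\nu$ to $S_{\nu+1}$ for every $\nu<r$. Each $S_\nu$ is strongly connected: if no arrow from $S_\nu\setminus S'$ entered a nonempty $S'\subsetneq S_\nu$, the equations $\sigma(S')$ would involve only $|S'|$ variables of $S_\nu$.

Valuations take values in $\R\cup\{\infty\}$ and are trivial on the ground field. The \emph{initial form} of a nonzero element $\varphi$ is its class in the component of degree $v(\varphi)$ of the graded domain $\bigoplus_{c\in\R}\{v\ge c\}/\{v>c\}$. Valuations extend to algebraic extensions, and in a finite extension the index of the value groups is at most the degree. Finally, we use two facts on the integral closure $\overline{\mathfrak a}$ of an ideal $\mathfrak a$ of a polynomial ring $R$ over $\K$ (see \cite[Sections 6.8 and 13.3]{HS06}).
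\begin{itemize}
\item \emph{Valuative criterion:} $u\in\overline{\mathfrak a}$ if and only if $v(u)\ge\min v(\mathfrak a)$ for every discrete valuation $v$ of the fraction field that is nonnegative on $R$.
\item \emph{Brian\c con--Skoda theorem}, in the form of Lipman and Sathaye \cite{LS81}: if $\mathfrak a$ is generated by $\ell$ elements, or if $\ell=\dim R$, then $(\overline{\mathfrak a})^\ell\subset\mathfrak a$.
\end{itemize}

\section{The upper bounds}

Both upper bounds follow from one inequality between valuations, Proposition \ref{prop:key}. We begin with two standard lemmas.

\begin{lemma}\label{lem:degree}
Let $B=(J,S)$ be a subsystem. For $j\in J$, let $p_j\in\LL[x_S]$ be supported in $\pi_S(\cA_j)$ and let $\alpha_j\in\pi_S(\cA_j)$. If the functions $\varphi_j=p_j/x^{\alpha_j}$ are algebraically independent over $\LL$, then $[\LL(x_S):\LL(\varphi_j: j\in J)]\le MV(B)$.
\end{lemma}

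\begin{proof}
Let $y=(y_j)_{j\in J}$ be new variables. Through $y_j\mapsto\varphi_j$, the algebra $\LL(y)[x_S^{\pm1}]/(p_j-y_jx^{\alpha_j}: j\in J)$ is isomorphic to $\LL(\varphi)[x_S^{\pm1}]=\LL(x_S)$. Its dimension over $\LL(y)$ is the number of zeros of the system $p_j-y_jx^{\alpha_j}$ in the torus over $\overline{\LL(y)}$, counted with multiplicities. Bernstein's theorem bounds this number.
\end{proof}

The second lemma describes a Rees valuation at the generic point of its center.

\begin{lemma}\label{lem:Rees}
Let $u\in\K[t_1,\dots,t_n]$ be nonzero and let $\psi_1,\dots,\psi_s\in\K(t)$ be not all zero. Assume that $v_0(u)<\min_jv_0(\psi_j)$ for some valuation $v_0$ that is nonnegative on $\K[t]$. Then there are sets $J$ and $S$ with $|J|=|S|\ge1$ and a valuation $v$ of $\LL(t_S)$, trivial on $\LL=\overline{\K(t_i: i\notin S)}$, such that:
\begin{enumerate}[(a)]
\item $v(t_i)\ge0$ and the residue of $t_i$ lies in $\LL$, for every $i$;
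\item $v(u)<1=\min_j v(\psi_j)$;
\item $v(\psi_j)=1$ for $j\in J$, and the initial forms of these $\psi_j$ are algebraically independent over $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $j_0$ with $v_0(\psi_{j_0})$ minimal, and let $R$ be the integral closure of $\K[t,\psi_1/\psi_{j_0},\dots,\psi_s/\psi_{j_0}]$ in $\K(t)$. It is a normal, finitely generated $\K$-algebra of dimension $n$. As $v_0\ge0$ on $R$, we have $u/\psi_{j_0}\notin R$. Hence the valuation $v$ of some prime of height one of $R$ satisfies $0\le v(u)<v(\psi_{j_0})=\min_jv(\psi_j)$. Rescaling $v$ gives (b).

The residue field of $v$ has transcendence degree $n-1$ over $\K$. It is algebraic over the field generated by the residues of the $t_i$ and of the $\psi_j/\psi_{j_0}$. Take a maximal set $T$ such that the residues of $t_T$ are algebraically independent, and complete them to a transcendence basis with the residues of $\psi_j/\psi_{j_0}$, $j\in J'$. Let $J=J'\cup\{j_0\}$ and let $S$ be the complement of $T$, so that $|J|=|S|$. The valuation $v$ is trivial on $\K(t_T)$. Any extension of it to $\LL(t_S)$ is therefore trivial on $\LL$, and it satisfies (a) by the maximality of $T$.

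The residues of $\psi_j/\psi_{j_0}$, $j\in J'$, are algebraically independent over $\LL$. In particular, $v(\psi_j)=1$ for $j\in J$. An algebraic relation among the initial forms could be taken homogeneous, and it would then give a relation among these residues. This proves (c).
\end{proof}

For a valuation $v$ of $\K(x)$, let $\eta_i(v)=\max\{0,-v(x_i)\}$ be the order of the pole of $x_i$.

\begin{proposition}\label{prop:key}
Let $f_1,\dots,f_s\in\K[x]$ be supported in $\cA_1,\dots,\cA_s$, let $(N_1,\dots,N_n)$ be admissible and let $N_0=\max_iN_i$. Let $h\in\sqrt{(f_1,\dots,f_s)}$ be nonzero, and let $b_i\ge\deg_{x_i}h$ be integers. Then every valuation $v$ of $\K(x)$ satisfies
$$\min_j v(f_j)\ \le\ N_0\,v(h)+\sum_{i=1}^n(N_0b_i+N_i)\,\eta_i(v).$$
\end{proposition}

\begin{proof}
Consider the nonnegative quantities
$$\lambda_j(v)=v(f_j)-\min_{\alpha\in\cA_j}v(x^\alpha)\quad(1\le j\le s),\qquad \lambda_0(v)=v(h)+\sum_ib_i\eta_i(v).$$
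The right-hand side in the statement is $\theta(v):=N_0\lambda_0(v)+\sum_iN_i\eta_i(v)$, and $v(f_j)\le\lambda_j(v)$ because $0\in\cA_j$. Under condition (A), the proposition is thus a consequence of the following claim, applied with all $m_j=1$.

\medskip
\noindent\emph{Claim. Let $m_1,\dots,m_s\in\{1,q,q^2,\dots\}$, and let $N_0,N_1,\dots,N_n$ be nonnegative integers with $N_0\ge N_i$ for all $i$. Assume that}
\begin{equation}\label{eq:hyp}
m_jW_q(C)\le N_i\quad\hbox{\emph{whenever $C$ ends at $i$ and its first block contains the equation $j$.}}
\end{equation}
\emph{Then $\min_{1\le j\le s} m_j\lambda_j(v)\le\theta(v)$ for every valuation $v$.}
\medskip

We prove the claim by induction on $n$, for all algebraically closed fields at once. Since $h\neq0$, some $f_j$ is nonzero. If $n=0$, this $f_j$ has $\lambda_j=0$ and we are done. Let $n\ge1$, and suppose that a valuation $v_0$ violates the claim.

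\medskip
\noindent\emph{Step 1: changing the valuation.} Let $P=\{i\mid v_0(x_i)<0\}$. Put $t_i=1/x_i$ for $i\in P$ and $t_i=x_i$ otherwise. Choose $\alpha_j\in\cA_j$ minimizing $v_0(x^{\alpha})$, and set
$$\varphi_j=f_j/x^{\alpha_j},\qquad \psi_j=\varphi_j^{m_j},\qquad u=h^{N_0}\prod_{i\in P}t_i^{N_0b_i+N_i}\in\K[t].$$
Every valuation $v$ that is nonnegative on $\K[t]$ satisfies $v(u)=\theta(v)$ and $v(\varphi_j)\le\lambda_j(v)$, with equality for $v=v_0$. So Lemma \ref{lem:Rees} applies and provides $J$, $S$, $\LL$ and a valuation $v$, which we use from now on. We have
\begin{equation}\label{eq:violation}
\theta(v)<1\le m_j\lambda_j(v)\qquad (1\le j\le s).
\end{equation}
For $j\in J$ we have $v(\varphi_j)=1/m_j$. The initial forms of these $\varphi_j$ are algebraically independent over $\LL$, because powers of them are. In other words, the value of a nonzero polynomial in these $\varphi_j$ with coefficients in $\LL$ is the least value of its monomials. In particular, these $\varphi_j$ are algebraically independent over $\LL$.

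\medskip
\noindent\emph{Step 2: finding a block.} Let $J_0\subset J$ be minimal among the nonempty subsets that involve at most as many variables of $S$ as they have elements; the set $J$ itself is such a subset. Let $S_0\subset S$ be the set of variables involved. The $\varphi_j$, $j\in J_0$, are algebraically independent elements of $\LL(x_{S_0})$, so $|S_0|=|J_0|$. Put $B=(J_0,S_0)$. By Lemma \ref{lem:degree}, the degree of $\LL(x_{S_0})$ over $\LL(\varphi_j: j\in J_0)$ is at most $MV(B)$. Thus $MV(B)>0$, and $B$ is a block by the minimality of $J_0$.

Let $m=\max_{j\in J_0}m_j$. As all the $m_j$ are powers of $q$, the value group of $\LL(\varphi_j: j\in J_0)$ is $\frac1m\Z$. Its index in the value group of $\LL(x_{S_0})$ is at most $MV(B)$. Therefore every positive value of $v$ on $\LL(x_{S_0})$ is at least
$$w:=\frac{1}{m\,MV(B)}.$$
Applying \eqref{eq:hyp} to the chain $(B)$, we get
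\begin{equation}\label{eq:Nw}
N_0\ge N_i\ge 1/w\qquad(i\in S_0).
\end{equation}

\medskip
\noindent\emph{Step 3: specializing its variables.} If $v(x_i)<0$ for some $i\in S_0$, then $\theta(v)\ge N_i\eta_i(v)\ge N_iw\ge1$, contrary to \eqref{eq:violation}. So each $x_i$, $i\in S_0$, has a residue $\xi_i$. It lies in $\LL$ by Lemma \ref{lem:Rees}(a), and $v(x_i-\xi_i)\ge w$ by Step 2.

Let $S'=S\setminus S_0$. Regard $f_j$ and $h$ as elements of $\LL[x_S]$, and let $f_j',h'\in\LL[x_{S'}]$ be obtained by substituting $\xi_i$ for $x_i$, $i\in S_0$. Then $f'_j$ is supported in $\cA_j'=\pi_{S'}(\cA_j)$, and $h'\in\sqrt{(f_1',\dots,f_s')}$. Write $\lambda_j'$ and $\theta'$ for the quantities attached to this new system and to the restriction of $v$ to $\LL(x_{S'})$, with the same numbers $N_0$, $N_i$, $b_i$.

Since $v(x_i)\ge0$ for all $i\notin S'$, we have $\min_{\cA'_j}v(x^\alpha)\le\min_{\cA_j}v(x^\alpha)$. The difference $f_j-f_j'$ is a combination of the monomials $x^\alpha$, $\alpha\in\cA_j'$, with coefficients in the ideal of $\LL[x_{S_0}]$ generated by the $x_i-\xi_i$. Hence $v(f_j-f_j')\ge w+\min_{\cA_j'}v(x^\alpha)$. It follows that
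\begin{equation}\label{eq:loss}
\lambda_j'\ge\min\{\lambda_j(v),w\},\qquad\hbox{and}\quad \lambda'_j\ge\lambda_j(v)\ \hbox{ if $j$ involves no variable of $S_0$.}
\end{equation}
In the same way, $v(h-h')\ge w-\sum_ib_i\eta_i(v)$. This exceeds $v(h)$, because $\lambda_0(v)<1/N_0\le w$ by \eqref{eq:violation} and \eqref{eq:Nw}. Therefore $v(h')=v(h)$. So $h'\ne0$ and $\theta'=\theta(v)<1$.

\medskip
\noindent\emph{Step 4: the induction.} Put $m_j'=\max\{m_j,\ m\lceil MV(B)\rceil_q\}$ if $j$ involves a variable of $S_0$, and $m_j'=m_j$ otherwise. These numbers are powers of $q$. By \eqref{eq:violation} and \eqref{eq:loss}, $m_j'\lambda_j'\ge1>\theta'$ for every $j$. This contradicts the inductive hypothesis once we check \eqref{eq:hyp} for the new system.

Let $C$ be a chain for $\cA_1',\dots,\cA_s'$ that ends at $i$, and let $j$ be an equation of its first block. Then $C$ is also a chain for $\cA_1,\dots,\cA_s$, with the same mixed volumes. This settles the case $m_j'=m_j$. Otherwise, $j$ involves a variable of $S_0$. The equations in $J_0$ involve no variable of $S'$, so they do not occur in $C$. Hence $(B,C)$ is a chain for $\cA_1,\dots,\cA_s$, and
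$$m_j'W_q(C)=m\,W_q(B,C)\le N_i.$$
The claim is proved.

\medskip
Under condition (B), take all $m_j=1$, suppose that $\min_j\lambda_j(v_0)>\theta(v_0)$, and carry out Steps 1 to 3 with $(J_0,S_0)=(J,S)$. This subsystem need not be a block, but (B) gives \eqref{eq:Nw} directly. Now $S'=\emptyset$, so the $f_j'$ are constants of positive value, that is, they are zero. This is incompatible with $0\ne h'\in\sqrt{(f_1',\dots,f_s')}$.
\end{proof}

\subsection{Degree bounds for the Nullstellensatz}

We can now prove the main theorem.

\begin{theorem}\label{thm:Nulls}
Let $k$ be any field and let $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ be supported in $\cA_1,\dots,\cA_s$. Let $(N_1,\dots,N_n)$ be admissible, for instance $N_i=2^{n-1}\Lambda_i$, and let $\ell=\min\{s,n+1\}$. If $V(f_1,\dots,f_s)=\emptyset$, there are $g_1,\dots,g_s\in k[x_1,\dots,x_n]$ with
$$1=\sum_{j=1}^sg_jf_j\qquad\hbox{and}\qquad \deg_{x_i}(g_jf_j)\le\ell\,(N_i+a_i)\le 2\ell N_i\quad\hbox{for all } i,j.$$
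More generally, with no assumption on the zeros and with $N_0=\max_iN_i$, every nonzero $h\in\sqrt{(f_1,\dots,f_s)}$ satisfies an identity $h^{\ell N_0}=\sum_jg_jf_j$ in which $\deg_{x_i}(g_jf_j)\le\ell\,(N_0\deg_{x_i}h+N_i+a_i)$.
\end{theorem}

\begin{proof}
The first assertion is the case $h=1$ of the second. The existence of the $g_j$ is a linear problem, so we may take $k=\K$ algebraically closed. We may also assume that $a=(a_1,\dots,a_n)\ne0$. Put $c_i=N_0\deg_{x_i}h+N_i$. In $R=\K[X_1,Y_1,\dots,X_n,Y_n]$, with $x_i=X_i/Y_i$, consider the multihomogeneous polynomials
$$F_j=Y^{a}f_j(x),\qquad U=Y^{a+c}\,h(x)^{N_0}.$$
If a valuation $v$ is nonnegative on $R$, then $\eta_i(v)\le v(Y_i)$. Proposition \ref{prop:key}, applied to the restriction of $v$ to $\K(x)$, gives $\min_jv(F_j)\le v(U)$. So $U$ is integral over the ideal $(F_1,\dots,F_s)$.

The graded algebra $\K[F_1,\dots,F_s]$ is contained in $\K(x)[Y^a]$, so its dimension is at most $\ell$. By Noether normalization, it is finite over the subalgebra generated by $\ell$ linear combinations $G_1,\dots,G_\ell$ of the $F_j$. Each $F_j$ satisfies a homogeneous monic equation over this subalgebra, and hence is integral over the ideal $(G_1,\dots,G_\ell)$. The same is then true of $U$, and the Brian\c con--Skoda theorem gives $U^\ell\in(F_1,\dots,F_s)$. It remains to take the component of multidegree $\ell(a+c)$ of such a representation and to set $Y_1=\dots=Y_n=1$.
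\end{proof}

\begin{remark}\label{rem:compare}
For $2\le s\le n+1$, the bound in \cite[Theorem 8]{HJS} is $\min\{dM;\ d_j\delta_jM_j,\ 1\le j\le s\}$. Here $d_j=\deg f_j\ge1$, $d=\max_jd_j$ and $\delta_j=\max_{l\ne j}d_l$. The number $M$ is the mixed volume in $\R^{n+1}$ of the sets $(\{0\}\times\cA_j)\cup\Delta_{n+1}$ and $n+1-s$ copies of $\Delta_{n+1}$, and $M_j$ is obtained by replacing the $j$th set by $\Delta_{n+1}$. Since $M\le d_jM_j$, that bound is at least $d'M$, where $d'$ is the second largest degree.

On the other hand, $MV(J,S)$ is the mixed volume in $\R^{n+1}$ of the sets $\{0\}\times\cA_j$, $j\in J$, and the unit segments in the coordinate directions outside $S$. So $MV(J,S)\le M$, and $(M,\dots,M)$ is admissible. Theorem \ref{thm:Nulls} therefore always gives $\deg(g_jf_j)\le2n\ell M$. This is smaller than the bound of \cite{HJS} for every family of supports with $d'>2n\ell$. For small degrees it can be larger, by a factor of at most $2n\ell$.
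\end{remark}

The next example shows the effect of using chains. It also shows that the factor $\ell$ is asymptotically sharp.

\begin{example}\label{ex:star}
Let $1\le m<n$ and $d\ge2$. Let $\cA_1,\dots,\cA_{m+1}$ be the supports, with the origin added, of
$$f_j=x_j^d\quad(1\le j\le m),\qquad f_{m+1}=1-(x_1+\dots+x_m)(x_{m+1}\cdots x_n)^d.$$
All blocks have size one, and an equation $j\le m$ can occur in a chain only in the first block. Hence condition (A) holds with $q=d$, $N_i=d$ for $i\le m$, and $N_i=d^2$ for $i>m$. For every system without zeros supported in these sets, Theorem \ref{thm:Nulls} gives
$$\deg_{x_i}(g_jf_j)\le 2(m+1)d\quad(i\le m),\qquad \deg_{x_i}(g_jf_j)\le(m+1)(d^2+d)\quad(i>m).$$
For the displayed polynomials in characteristic zero, inverting $f_{m+1}$ modulo $f_1,\dots,f_m$ by a geometric series shows that $g_{m+1}$ must contain the monomial $(x_1\cdots x_m)^{d-1}(x_{m+1}\cdots x_n)^{md(d-1)}$. So, as $d\to\infty$, our bounds for the total degree and for the degrees in $x_{m+1},\dots,x_n$ are attained up to the factor $1+1/m$.

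For $m=n-1$ we obtain $\deg(g_jf_j)\le nd(d+2n-1)$, whereas
\begin{itemize}
\item the bounds in \cite{Kollar88}, \cite{Jelonek05} and \cite{LMSZ26} are at least $d^{n-1}(d+1)$;
\item the volume bounds in \cite{Sombra99} and \cite{KPS01} are at least $d^{n+1}$;
\item the bound in \cite[Theorem 8]{HJS} is at least $d^{n+1}$, since $M\ge MV_n(\cA_1,\dots,\cA_n)=d^n$.
\end{itemize}
\end{example}

\subsection{Noether exponent}

For the Noether exponent, only valuations without poles are needed.

\begin{theorem}\label{thm:Noether}
Let $k$ be any field and let $I\subset k[x_1,\dots,x_n]$ be a nonzero ideal generated by polynomials $f_1,\dots,f_s$ supported in $\cA_1,\dots,\cA_s$. If $(N_1,\dots,N_n)$ is admissible, the Noether exponent of $I$ satisfies
$$\mu\le\min\{s,n\}\cdot\max_iN_i.$$
In particular, $\mu\le n\,2^{n-1}\Lambda$.
\end{theorem}

\begin{proof}
Since $I\,\overline k[x]\cap k[x]=I$, we may assume that $k$ is algebraically closed. Let $N_0=\max_iN_i$. If $v$ is nonnegative on $k[x]$, Proposition \ref{prop:key} gives $\min v(I)\le N_0\min v(\sqrt I)$. Hence $(\sqrt I)^{N_0}\subset\overline I$, and we conclude by the Brian\c con--Skoda theorem.
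\end{proof}

Suppose that $\cA_j$ consists of the exponents of all monomials of degree at most $d$ in a prescribed set of variables, where $d\ge2$. Then $MV(J,S)=d^{|S|}$ if the equations in $J$ can be matched with distinct variables of $S$ that they involve, and $MV(J,S)=0$ otherwise. So the chains do not depend on $d$, and there is no rounding for $q=d$. Let $\kappa$ be the largest number of variables in a chain.

\begin{corollary}\label{coro:uniform}
For polynomials of degree at most $d$ in the prescribed sets of variables, the Noether exponent is at most $n\,d^\kappa$. If they have no common zero, they satisfy a B\'ezout identity with $\deg_{x_i}(g_jf_j)\le(n+1)(d^\kappa+d)$ for all $i,j$.
\end{corollary}

\begin{example}\label{ex:graph}
Assume that each equation involves at most two variables, and let $\Gamma$ be the graph that joins two variables when they occur in the same equation. In a block of size at least two, every equation involves two variables of the block. Such a block is then a directed cycle that no other arrow enters, so it can only be the first block of a chain. Hence the graph of every chain has a directed path through all its vertices, and $\kappa$ is at most the number of vertices of a longest path in $\Gamma$.

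For instance, let $\Gamma$ be a complete binary tree with $n=2^t-1$ vertices. Take one polynomial of degree $d$ for each edge, and one in the variable of the root. Then $\kappa\le 2t-1$, so
$$\mu\le n\,(n+1)^{2\log_2d},$$
which is polynomial in $n$ for fixed $d$. The mixed volume of this system is $d^n$, and
\begin{itemize}
\item the bound in \cite{Jelonek05} and \cite{LMSZ26} is $\mu\le d^n$;
\item the bound in \cite[Theorem 12]{HJS} is $\mu\le d^{n+1}$.
\end{itemize}
\end{example}

\section{The lower bounds}

In this section we compare our bounds with the best possible ones. We assume that $\Lambda\ge1$. Let $\mu(\K)$ be the largest Noether exponent of a system over $\K$ supported in $\cA_1,\dots,\cA_s$. Let $D_i(\K)$ be the least $D$ such that every such system without zeros has a B\'ezout identity with $\deg_{x_i}(g_jf_j)\le D$ for all $j$.

The set $\cA_j$ is \emph{downward closed} if it contains, together with $\alpha$, every $\beta\in(\Z_{\ge0})^n$ with $\beta\le\alpha$ coordinatewise. We call it \emph{thick} if, in addition, it contains $\lceil a_{ji}/2\rceil e_i+e_l$ for any two distinct variables $i,l$ involved in the equation $j$. The monomials with arbitrary prescribed bounds on their partial degrees give a thick set. So do the monomials of degree at most $d_j\ge2$ in any prescribed set of variables.

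\subsection{Positive characteristic}

We first treat a single block. Additive polynomials allow us to concentrate all the solutions at one point, along a smooth formal curve.

\begin{lemma}\label{lem:additive}
Let $\K$ have characteristic $p>0$. Let $S$ be the vertex set of a strongly connected directed graph, let $i_0\in S$, and let $c_i=p^{\epsilon_i}$ with $\epsilon_i\in\Z_{\ge0}$ for $i\in S$. Then there are polynomials $G_i\in\K[x_S]$ and series $\phi_i\in z+z^2\K[[z]]$, $i\in S$, such that:
\begin{enumerate}[(a)]
\item $G_i$ is a linear combination of $x_i,x_i^p,\dots,x_i^{c_i}$ and of the $x_l$ with $l\to i$;
\item the origin is the only common zero of the $G_i$;
\item $G_i(\phi)=0$ for $i\ne i_0$, and $\ord G_{i_0}(\phi)\ge\prod_{i\in S}c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear forms $L_i=\sum_{l\to i}y_{il}(x_i-x_l)$. For generic $y_{il}\in\K$ they have the following property:
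\begin{quote}
$(*)$ for every nonempty $Q\subset S$, the equations $L_i=0$, $i\notin Q$, determine the variables outside $Q$ as linear functions of $x_Q$.
\end{quote}
Indeed, for a given $Q$ this is the nonvanishing of a determinant. For each $i\notin Q$, choose an arrow $l\to i$ on a shortest path from $Q$ to $i$. If we give these arrows the coefficient $1$ and all others the coefficient $0$, the matrix becomes unitriangular. So the determinant is a nonzero polynomial in $y$. Fix $y$ satisfying $(*)$.

Let $\epsilon=\sum_i\epsilon_i$. If $\epsilon=0$, take $G_{i_0}=x_{i_0}$, $G_i=L_i$ for $i\ne i_0$, and $\phi_i=z$. Otherwise, put
$$G_i=L_i+\sum_{b=1}^{\epsilon_i}u_{ib}\,x_i^{p^b},$$
where $u=(u_{ib})\in\K^\epsilon$ is to be chosen. Set $x_{i_0}=z$. By $(*)$ for $Q=\{i_0\}$, and because $L_i(z,\dots,z)=0$, the equations $G_i=0$, $i\ne i_0$, say that each $x_i-z$ is a fixed linear combination of the terms $u_{lb}x_l^{p^b}$. Iteration starting from $x_i=z$ converges to a solution
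$$\phi_i=z+\sum_{b\ge1}\phi_{ib}(u)z^{p^b},\qquad\hbox{and then}\qquad G_{i_0}(\phi)=\sum_{b\ge1}\rho_b(u)z^{p^b}.$$
Here the $\phi_{ib}$ and the $\rho_b$ are polynomials in $u$ that vanish at $u=0$. By Krull's height theorem, the $\epsilon-1$ polynomials $\rho_1,\dots,\rho_{\epsilon-1}$ have a common zero $u\ne0$ in $\K^\epsilon$. With this choice, (a) and (c) hold, and $x\mapsto\phi$ induces a surjection
$$A:=\K[x_S]/(G_i: i\in S)\longrightarrow\K[z]/(z^{p^\epsilon}).$$

The set $Q=\{i\mid G_i\ne L_i\}$ is not empty. By $(*)$, in $A$ the variables outside $Q$ are linear forms in $x_Q$. For $i\in Q$, the equation $G_i=0$ then expresses $x_i^{\deg G_i}$ as a polynomial of smaller degree in $x_Q$. Hence $\dim_\K A\le\prod_{i\in Q}\deg G_i\le p^\epsilon$. The surjection is therefore an isomorphism, which proves (b).
\end{proof}

These systems can be composed along a chain.

\begin{proposition}\label{prop:extremal}
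Let $\K$ have characteristic $p>0$. Let $C=(B_1,\dots,B_r)$ be a chain with set of variables $S$, and let $c_i\in\{1,p,p^2,\dots\}$ for $i\in S$. Then there are polynomials $F_i\in\K[x_S]$ and series $\gamma_i\in z\K[[z]]$, $i\in S$, such that:
\begin{enumerate}[(a)]
\item $F_i$ is a linear combination of $x_i,x_i^2,\dots,x_i^{c_i}$ and of the $x_l$ with $l\to i$ in the graph of $C$;
\item the origin is the only common zero of the $F_i$ in $\K^S$;
\item $\ord F_i(\gamma)\ge\prod_{l\in S}c_l$ for all $i\in S$, and $\ord\gamma_i=1$ for $i\in S_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=1$ this is Lemma \ref{lem:additive}. Assume that polynomials $F_i$ and series $\gamma'$ have been constructed for $(B_1,\dots,B_{r-1})$. Choose an arrow $l\to i_0$ from $S_{r-1}$ to $S_r$. After a change of parameter, $\gamma'_l=z$. Apply Lemma \ref{lem:additive} to $S_r$ and $i_0$, and let $\rho=G_{i_0}(\phi)$. Put $F_{i_0}=G_{i_0}-x_l$, put $F_i=G_i$ for the other $i\in S_r$, and let $\gamma=(\gamma'(\rho),\phi)$. The new polynomials vanish at $\gamma$, and the orders of the old ones are multiplied by $\ord\rho\ge\prod_{i\in S_r}c_i$. Properties (a) and (b) are clear.
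\end{proof}

Together with the upper bounds, this determines the order of growth of $\mu(\K)$ and of each $D_i(\K)+a_i$.

\begin{theorem}\label{thm:optimal}
Let $\K$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}[(1)]
\item If $\cA_1,\dots,\cA_s$ are downward closed, then
$$\frac{\Lambda}{n!\,p^n}\ \le\ \mu(\K)\ \le\ n\,2^{n-1}\Lambda.$$
\item If $\cA_1,\dots,\cA_s$ are thick, then, for every $1\le i\le n$,
$$\frac{\Lambda_i}{n!\,(2p)^n}\ \le\ D_i(\K)+a_i\ \le\ (n+2)\,2^n\Lambda_i.$$
\item In the setting of Corollary \ref{coro:uniform}, if $d$ is a power of $p$, then $d^\kappa\le\mu(\K)\le n\,d^\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorems \ref{thm:Nulls} and \ref{thm:Noether} and Corollary \ref{coro:uniform}.

(1) Take a chain with $MV(C)=\Lambda$. Apply Proposition \ref{prop:extremal}, with $c_l$ the largest power of $p$ not exceeding $a_{\sigma(l)l}$. Set $f_{\sigma(l)}=F_l$ for $l\in S$, and let the other $f_j$ be zero. This system is supported in $\cA_1,\dots,\cA_s$. Let $I$ be the ideal it generates and let $i\in S_r$, so that $x_i\in\sqrt I$. If $x_i^\mu\in I$, substituting $\gamma$ for $x_S$ and $0$ for the other variables gives $\mu\ge\prod_lc_l$. By \eqref{eq:matching}, this product is at least $\Lambda/(n!\,p^n)$. In case (3) it equals $d^\kappa$.

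(2) We may assume that $\Lambda_i>0$. Take a chain ending at $i$ with $MV(C)=\Lambda_i$. Apply Proposition \ref{prop:extremal}, with $c_l$ the largest power of $p$ not exceeding $\lceil a_{\sigma(l)l}/2\rceil$. The $F_l$ are nonzero by (b). Let $\delta_l=\deg_{x_i}F_l\le a_i$, set
$$f_{\sigma(l)}=x_i^{\delta_l}\cdot F_l\big|_{x_i\mapsto1/x_i}\qquad(l\in S),$$
and let the other $f_j$ be zero. The monomials of $f_{\sigma(i)}$ divide $x_i^{c_i}$ or some $x_i^{c_i}x_{l'}$ with $l'\to i$. For $l\ne i$, either $f_{\sigma(l)}=F_l$, or $i\to l$ and the monomials of $f_{\sigma(l)}$ divide $x_l^{c_l}x_i$ or some $x_{l'}x_i$ with $l'\to l$ and $l'\ne i$. By thickness, the system is supported in $\cA_1,\dots,\cA_s$.

By (b), it has no zero with $x_i\ne0$. Also by (b), some $\delta_l$ is positive, and then $f_{\sigma(l)}$ restricts to a nonzero constant on $x_i=0$. So the system has no zeros.

In any identity $1=\sum_jg_jf_j$, substitute $1/\gamma_i$ for $x_i$, $\gamma_l$ for the other $x_l$ with $l\in S$, and $0$ for the remaining variables. Then $f_j$ has order at least $\prod_lc_l-a_i$, and $g_j$ has order at least $-\deg_{x_i}g_j$. Hence $\deg_{x_i}g_j\ge\prod_lc_l-a_i$ for some $j$ with $g_jf_j\ne0$. By \eqref{eq:matching}, $\prod_lc_l\ge\Lambda_i/(n!\,(2p)^n)$.
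\end{proof}

\subsection{Characteristic zero}

If the graph of a chain has a path through all its vertices, additive polynomials can be replaced by the classical example of Masser--Philippon and Lazard--Mora (see \cite{Brownawell87}).

\begin{corollary}\label{coro:paths}
Let $\K$ have any characteristic. Assume that each equation involves at most two variables, or that the sets of variables involved in the equations are totally ordered by inclusion. If the supports are downward closed, then $\mu(\K)\ge\Lambda/n!$. If they are thick, then $\max_i(D_i(\K)+a_i)\ge\Lambda/(2^nn!)$.
\end{corollary}

\begin{proof}
The graph of every chain has a directed path $i_1\to\dots\to i_m$ through all its vertices. In the first case this was shown in Example \ref{ex:graph}. In the second case any two vertices are joined by an arrow, and every tournament has such a path. For arbitrary integers $c_l\ge1$, put
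$$F_{i_1}=x_{i_1}^{c_{i_1}},\qquad F_{i_\nu}=x_{i_\nu}^{c_{i_\nu}}-x_{i_{\nu-1}},\qquad \gamma_{i_m}=z,\qquad\gamma_{i_{\nu-1}}=\gamma_{i_\nu}^{c_{i_\nu}}\qquad(2\le\nu\le m).$$
These have the properties in Proposition \ref{prop:extremal}, except that $\ord\gamma_i=1$ is guaranteed only for $i=i_m$. The proof of Theorem \ref{thm:optimal} applies with this $i$, and with $c_l=a_{\sigma(l)l}$ or $c_l=\lceil a_{\sigma(l)l}/2\rceil$, respectively.
\end{proof}

We close by showing that the hypothesis on the characteristic cannot be removed from Theorem \ref{thm:optimal}(1). The Wronskian estimate in the proof is of the kind used in \cite{KS12} for sums of square roots.

\begin{proposition}\label{prop:charzero}
Let $n\ge2$, let $\cA_j=\{0,e_j,2e_j,\dots,de_j,e_n\}$ for $j<n$, and let $\cA_n=\Delta_n$. If $\K$ has characteristic $p>0$ and $d$ is a power of $p$, then $\mu(\K)\ge d^{n-1}$. If $\K$ has characteristic zero, then $\mu(\K)\le n^4d^5$.
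\end{proposition}

\begin{proof}
The whole system is a block. The first assertion follows as in Theorem \ref{thm:optimal}(1), with $\sigma$ the identity, $c_j=d$ for $j<n$, and $c_n=1$.

Now let $\LL\supset\K$ be algebraically closed of characteristic zero. Consider at most $n-1$ equations $p_j(X)=\beta_jy$, where $p_j\in\LL[X]$, $1\le\deg p_j\le d$ and $\beta_j\in\LL$. Let $E$ be the $\LL$-linear span of $y$ and of all their roots, viewed as Puiseux series in $y$. We first show that
\begin{equation}\label{eq:wronskian}
\ord F\le(nd)^3\qquad\hbox{for every nonzero } F\in E.
\end{equation}
Complete $F$ to a basis of $E$, with $m\le nd$ elements, and let $\omega\ne0$ be its Wronskian. The space $E$ is stable under conjugation over $\LL(y)$, so the conjugates of $\omega$ are constant multiples of $\omega$. Hence $\omega$ has a well defined order at each point of the projective line, and these orders add up to zero.

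The elements of $E$ are integral over $\LL[y]$. So $\omega$ has order at least $-\binom m2$ at each finite point, and at least $\ord F-\binom m2$ at $y=0$. Outside the at most $(n-1)(d-1)$ finite branch points, the elements of $E$ are power series and the order of $\omega$ is nonnegative. At infinity, the elements of $E$ and their derivatives have order at least $-1$, so $\omega$ has order at least $-m$. Altogether, $\ord F\le nd\binom m2+m\le(nd)^3$.

Let $I=(f_1,\dots,f_n)$. By the Brian\c con--Skoda theorem, it suffices to prove that $(\sqrt I)^{n^3d^5}\subset\overline I$. By the valuative criterion and Cohen's structure theorem, this can be tested on points $\gamma\in\LL[[z]]^n$, with $\LL$ as above. Let $u=\min_j\ord f_j(\gamma)$; we may assume that $0<u<\infty$. It is enough to move $\gamma$ to a zero of $I$ by adding Puiseux series of order at least $u/(n^3d^5)$ to its coordinates.

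Translations preserve the supports, so assume that $\gamma(0)=0$. Then $f_n$ is a linear form, and $f_j=p_j(x_j)-\beta_jx_n$ with $p_j(0)=0$ for $j<n$. Let $Q=\{j<n\mid p_j\ne0\}$. Call the variables outside $Q\cup\{n\}$ \emph{free}; they do not occur in $f_1,\dots,f_{n-1}$.

Suppose first that $\ord\gamma_n\ge u/(n^3d^4)$. Then $\ord\gamma_j\ge u/(n^3d^5)$ for $j\in Q$. Replace these coordinates and $\gamma_n$ by $0$. Now $f_1,\dots,f_{n-1}$ vanish, and $f_n$ has order at least $u/(n^3d^5)$. If $f_n$ does not vanish, it contains a free variable, and we adjust that variable to make it vanish.

Suppose next that $\ord\gamma_n<u/(n^3d^4)$. Then $f_j=0$ for every $j<n$ outside $Q$. For $j\in Q$, factoring $p_j(X)-\beta_jy$ gives a root $\phi_j(y)$ with $\ord(\gamma_j-\phi_j(\gamma_n))\ge u/d$. Replace $\gamma_j$ by $\phi_j(\gamma_n)$. Now $f_1,\dots,f_{n-1}$ vanish, and $f_n$ has order at least $u/d$. If $f_n$ contains a free variable, we adjust it as before. Otherwise, the value of $f_n$ is $F(\gamma_n)$ for some $F\in E$. If $F$ were nonzero, \eqref{eq:wronskian} would give $\ord F(\gamma_n)<u/d$. So $F=0$, and we have reached a zero of $I$.
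\end{proof}

\end{document}
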